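\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bd}{\bar d}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Planar Graphs Are Not $k$-Interval PCGs\\ for Any Fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-interval pairwise compatibility graph ($k$-interval PCG) if its
vertices can be identified with the leaves of an edge-weighted tree so that two
vertices are adjacent exactly when their distance falls in one of $k$ prescribed
intervals. The case $k=1$ gives the PCGs. Recognition is now known to be
NP-complete for every $k$, but it has remained unknown how many intervals the
basic classes of sparse graphs require. We prove that no fixed number of
intervals is enough for planar graphs: for every $k$, some chordal planar graph
of treewidth at most three is not a $k$-interval PCG. The bound on the treewidth
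is best possible, because we show that every graph of treewidth at most two is a
$16$-interval PCG. We also prove that some outerplanar graph is not a PCG.

\vspace*{5mm} \noindent {\bf Key words.} \ \
Pairwise Compatibility Graph; Tree Metric; Planar Graph; Treewidth; Graph Theory
\end{abstract}

\section{Introduction}\label{sec:intro}

A phylogenetic tree describes how a set of species has evolved. Its leaves are
the species, and its edge weights measure evolutionary change. Kearney, Munro and
Phillips~\cite{KMP} studied how to sample leaves whose pairwise distances all lie
in a given interval. The graph that joins two leaves when their distance lies in
the interval is called a \emph{pairwise compatibility graph} (PCG). Ahmed and
Rahman~\cite{AR} allowed $k$ intervals on the same tree, and showed that every
graph is a \emph{$k$-interval PCG} for some $k$. We write $\iota(G)$ for the
least such $k$.

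Two questions have guided the subject~\cite{survey}: how to recognize these
graphs, and which graphs they include. For the first, Xiao and
Nagamochi~\cite{XN} characterized the PCGs whose tree is a star and recognized
them in polynomial time, and Kobayashi et al.~\cite{KOOU} reduced the time to
linear. Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} then proved that
recognizing $k$-interval PCGs is NP-complete for every $k\geq1$.

Much of the work on the second question concerns planar graphs. Forests,
triangle-free outerplanar graphs of maximum degree three~\cite{SRH} and
two-dimensional grids~\cite{HPR} are PCGs. Some planar graphs are
not~\cite{DMR}, among them the wheels on at least nine vertices~\cite{BCMP}.
However, wheels are $2$-interval PCGs, as are the members of a restricted family
of series-parallel graphs~\cite{AR}. A second interval also suffices for
three-dimensional grids~\cite{HB2}. Calamoneri et al.~\cite{CLMS} proved that
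$\iota$ is unbounded on general graphs, and further proofs appear
in~\cite{DLN,HB1}. These proofs use counting or graphs with large complete
bipartite subgraphs. To our knowledge, no planar graph was known to need more
than two intervals, no constant bound was known for series-parallel graphs, and
it was open whether all outerplanar graphs are PCGs.

We settle the boundedness of $\iota$ on these classes. Our main result is that
$\iota$ is unbounded on planar graphs, even on chordal planar graphs of treewidth
at most three (Theorem~\ref{th:planar}). In contrast, $\iota(G)\leq16$ whenever
$G$ has treewidth at most two (Theorem~\ref{th:sp}). One interval does not
suffice even for outerplanar graphs (Theorem~\ref{th:outer}). It follows that
$\iota$ is bounded on the graphs of treewidth at most $t$ exactly when $t\leq2$,
and on the $K_t$-minor-free graphs exactly when $t\leq4$. It also follows that
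two trees with a constant number of intervals represent every planar graph,
although one tree does not (Corollary~\ref{cor:main}).

The proof of the main theorem starts from the setting of~\cite{XN}. Across any
edge of the tree, each distance is a sum of two weights, as in a star. If an edge
and a non-edge of the graph have nearly the same length, then both lengths are
close to an endpoint of an interval. We call an edge $xy$ \emph{critical} at
scale $\delta$ if some cut of the tree forces the crossing edges that we attach
to $x$ and $y$ to have lengths within $\delta$ of such endpoints. The difficulty
is that the intervals can have very different sizes, with ratios far larger than
the graph. We therefore pass to a limit in which these ratios may be infinite.
The $2k$ endpoints span a rational vector space of dimension at most $2k$, so
they determine at most $2k$ scales. We build a planar graph in which a critical
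edge always forces another critical edge below the next of these scales. This
descent cannot continue forever.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:tools} collects
facts about cuts of a tree and about the Farey graph. Section~\ref{sec:planar}
proves the main theorem. Section~\ref{sec:sp} treats series-parallel and
outerplanar graphs, and Section~\ref{sec:conclude} lists some open problems.
Three auxiliary proofs and the proof of Theorem~\ref{th:outer} are given in the
Appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\textbf{Graphs}.}
Graphs are simple and undirected, and may be countably infinite. An infinite
graph is called planar, outerplanar, chordal or of treewidth at most $t$ if all
its finite induced subgraphs are. A \emph{non-edge} is a pair of distinct
non-adjacent vertices. A \emph{ray} is a one-way infinite path. A matching is
\emph{induced} if no edge joins two different edges of it.

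In a planar graph, every infinite matching $a_1b_1,a_2b_2,\ldots$ contains an
infinite induced matching. Indeed, color each pair $i<j$ by the pattern of edges
between $a_i,b_i$ and $a_j,b_j$, and apply Ramsey's theorem. A homogeneous set
with a non-empty pattern would give a $K_{3,3}$.

\paragraph{\textbf{PCGs}.}
A finite graph $G$ is a \emph{$k$-interval PCG} if there are a tree with
non-negative edge weights and leaf set $V(G)$, and at most $k$ disjoint closed
intervals, such that two vertices are adjacent exactly when their distance lies
in one of the intervals. This property passes to induced subgraphs.

\paragraph{\textbf{$\Lambda$-Trees}.}
We view a weighted tree as a metric space in which each edge is a real segment.
Fix a non-principal ultrafilter on the positive integers. A statement holds for
\emph{most} $n$ if the set of these $n$ belongs to the ultrafilter. In this
paper a \emph{$\Lambda$-tree} is a space obtained from finite weighted trees by
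finitely many rounds of taking ultraproducts; see~\cite{Chiswell} for the general
notion. Its distance $d$ takes values in an ordered vector space $\Lambda$ over
$\mathbb{Q}$, the corresponding ultraproduct of $\mathbb{R}$.

The segment $[u,v]$ is the set of points $p$ with $d(u,p)+d(p,v)=d(u,v)$. For a
point $r$, put
\[ \lambda_r(u,v)=\tfrac12\bigl(d(r,u)+d(r,v)-d(u,v)\bigr). \]
The following facts hold in finite trees. They are first-order statements, so by
\L o\'s's theorem they hold in every $\Lambda$-tree.
\begin{enumerate}
\item[(T1)] The minimum of $\lambda_r(u,v)$, $\lambda_r(v,z)$ and
$\lambda_r(u,z)$ is attained at least twice.
\item[(T2)] The segments $[r,u]$ and $[r,v]$ share exactly their initial part of
length $\lambda_r(u,v)$. The last common point $p$ is the \emph{median} of
$r,u,v$, and $[u,v]=[u,p]\cup[p,v]$.
\item[(T3)] For every point $z$, the median of $r,u,v$ lies on at least two of
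the segments $[z,r]$, $[z,u]$ and $[z,v]$.
\end{enumerate}

\paragraph{\textbf{Models}.}
A \emph{$k$-model} of a graph $G$ assigns a point of a $\Lambda$-tree to each
vertex and specifies \emph{thresholds} $\theta_1<\cdots<\theta_{2k}$ in
$\Lambda$, subject to two conditions on distinct vertices $u$ and $v$. The
\emph{length} $d(u,v)$ is never a threshold, and $uv$ is an edge exactly when an
odd number of thresholds lie below $d(u,v)$.

\begin{lemma}\label{le:compact}
If every finite induced subgraph of $G$ is a $k$-interval PCG, then $G$ has a
$k$-model. For $k=1$ we may take $\Lambda$ to be an ultrapower of $\mathbb{R}$
and $\theta_2-\theta_1=1$.
\end{lemma}

Let $\delta\in\Lambda$ be non-negative. A pair of vertices is
\emph{$\delta$-tight} if its length is within $\delta$ of a threshold. An edge is
$\delta$-tight whenever its length is within $\delta$ of the length of a
non-edge.

A subset of $\Lambda$ is \emph{$\delta$-confined} if finitely many intervals of
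length $\delta$ cover it. Such a set is also $(\delta/K)$-confined for every
positive integer $K$. Hence any infinite sequence in it has an infinite
subsequence whose terms differ by at most $\delta/K$. Sums, differences and
rational multiples of $\delta$-confined sets are $\delta$-confined. The lengths
of the $\delta$-tight pairs form a $\delta$-confined set.

\paragraph{\textbf{Shifted Lengths}.}
Given a function $\rho$ from vertices to $\Lambda$ and a point $p$, we write
\[ \bd(u,v)=d(u,v)-\rho(u)-\rho(v) \quad\mbox{and}\quad f_p(v)=d(p,v)-\rho(v). \]
Then $\bd(u,v)\leq f_p(u)+d(p,q)+f_q(v)$ for all points $p$ and $q$, and
$\bd(u,v)=f_p(u)+f_p(v)$ when $p\in[u,v]$.

\section{Splits, Nested Edges and Strips}\label{sec:tools}

Throughout this section a $k$-model of a planar graph $G$ is fixed.

\subsection{Splits and Nested Edges}

The first lemma is a metric form of the well-known strong chordality of leaf
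powers; see~\cite{Farber} for the underlying elimination argument.

\begin{lemma}\label{le:three}
For any $\rho$ and any six vertices $a_i,b_i$ $(i=1,2,3)$, some index $i$
satisfies $\bd(a_i,b_i)\leq\max_{j\neq l}\bd(a_j,b_l)$.
\end{lemma}
\pf
Fix a point $r$, so that $\bd(u,v)=f_r(u)+f_r(v)-2\lambda_r(u,v)$. Choose $l$
with $f_r(a_l)$ largest. Name the other two indices $i$ and $j$ so that
$f_r(b_j)\geq f_r(b_i)$. Every consecutive pair $u,v$ in the sequence
$a_i,b_j,a_l,b_i$ has $f_r(u)+f_r(v)\geq f_r(a_i)+f_r(b_i)$. By (T1), one of
these pairs has $\lambda_r(u,v)\leq\lambda_r(a_i,b_i)$. This pair satisfies
$\bd(u,v)\geq\bd(a_i,b_i)$.
\qed\medskip

A \emph{split} $(X,Y,f)$ is a partition of $V(G)$ into two sides $X$ and $Y$,
together with a function $f:V(G)\to\Lambda$ such that $d(u,v)=f(u)+f(v)$ for all
$u\in X$ and $v\in Y$. An edge \emph{crosses} a partition if it has one end on
each side.

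An \emph{up-set} is a set $U\subseteq\Lambda$ that contains everything above each
of its elements. Fix a point $r$. By (T1), the relation ``$u=v$ or
$\lambda_r(u,v)\in U$'' is an equivalence relation on $V(G)$. We call its classes
\emph{$U$-classes}. Every $U$-class $X$ is a side of a split. To see this, fix
$a\in X$. Then $\lambda_r(u,v)=\lambda_r(a,v)$ for $u\in X$ and $v\notin X$, so
we can take $f(u)=d(r,u)$ on $X$ and $f(v)=d(r,v)-2\lambda_r(a,v)$ elsewhere.

Seen from $r$, an edge $ab$ has \emph{level} $t=\lambda_r(a,b)$, and its
\emph{top} is the median $p$ of $r,a,b$. The \emph{split at $ab$} has as one side
the $(t,\infty)$-class of $a$. The edge $ab$ crosses this split, and by (T2) we
have $p\in[u,v]$ whenever $u$ and $v$ are on different sides.

Edges $a_ib_i$ with levels $t_i$ and tops $p_i$ are \emph{nested} if
$\lambda_r(u,v)\geq\min\{t_i,t_j\}$ for all $i,j$ and all distinct
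$u,v\in\{a_i,b_i,a_j,b_j\}$. In that case $p_i\in[r,p_j]$ whenever $t_i\leq t_j$.

\begin{lemma}\label{le:nested}
Let $r$ be a point and let $P$ be a ray in $G$. Then $P$ contains an infinite
induced matching that is nested as seen from $r$ and has the following
properties.
\begin{enumerate}
\item[{\rm (i)}] If infinitely many edges of $P$ have their level outside an
up-set $U$, then so do all but finitely many edges of the matching.
\item[{\rm (ii)}] If the distances from $r$ to the vertices of $P$ are
$\delta$-confined, then the matching can be chosen so that all its edges are
$\delta$-tight.
\end{enumerate}
\end{lemma}

\subsection{Strips in the Farey Graph}

The \emph{Farey graph} $F$ is built in rounds from a single \emph{root edge}. In
each round, every edge that has no child yet receives a \emph{child}, which is a
new vertex adjacent to its two ends. The graph $F$ is chordal and outerplanar,
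and so it contains no $K_{2,3}$. An edge $e$, together with everything later
built on it, forms a copy $F(e)$ of $F$, which we call a \emph{sector}.

Take an edge $xz_0$, and let $z_{n+1}$ be the child of $xz_n$. For each
$m\geq0$, the ray $z_mz_{m+1}\cdots$ is a \emph{fan} of $x$. For $n\geq m$, the
edges $xz_n$ are its \emph{spokes} and the sectors $F(z_nz_{n+1})$ are its
\emph{blocks}. The union of the blocks is its \emph{wing}. The wing is connected
and does not contain $x$, and the only neighbors of $x$ in it are the $z_n$. A
vertex lies in at most two blocks. Two blocks whose indices differ by at least
three are \emph{separate}: they are disjoint, and no edge joins them.

Suppose that an edge $e_0$ crosses a partition of $V(F)$ into two sides. Given a
crossing edge $e_n$, exactly one of the two edges that join it to its child is
crossing; call this edge $e_{n+1}$. The sequence $e_0,e_1,\ldots$ is the
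\emph{strip} of $e_0$, and it lies in $F(e_0)$. Any initial part of the strip
forms a tree, and no other crossing edge joins two vertices of this tree.

\begin{lemma}\label{le:strip}
Consider a partition of $V(F)$ into two sides.
\begin{enumerate}
\item[{\rm (i)}] If a strip has a finite vertex cover, then some vertex $x$ has a
fan all of whose spokes belong to the strip.
\item[{\rm (ii)}] Suppose that the set of all crossing edges has a finite vertex
cover. Then the fan in {\rm (i)} can be chosen with its whole wing on the side
opposite to $x$. Moreover, a side that contains infinitely many vertices of a
sector $S$ contains a whole sector inside $S$.
\end{enumerate}
\end{lemma}

\section{Planar Graphs}\label{sec:planar}

\begin{theorem}\label{th:planar}
For every $k$ there is a finite chordal planar graph of treewidth at most three
that is not a $k$-interval PCG.
\end{theorem}

A \emph{piece} on an edge $xy$ consists of two new copies $F_x$ and $F_y$ of the
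Farey graph, together with all edges from $x$ to $F_x$ and from $y$ to $F_y$. The
two copies share exactly one vertex $u$, an end of both root edges. Start with
one edge and attach a countably infinite set of pieces on it. Do the same on
every new edge, and continue forever. Call the resulting graph $\Gamma$, and call
the initial edge its \emph{root}.

The graph $\Gamma$ arises by gluing, along edges, triangles $xyu$ and copies of
$F$ with one universal vertex added. These graphs are planar, chordal and of
treewidth at most three, and gluing along an edge preserves all three properties.
We use two more properties of each edge $e$ of $\Gamma$.
\begin{enumerate}
\item[(G1)] The edge $e$, any infinite set of pieces on $e$, and everything later
built on these pieces induce a copy of $\Gamma$ with root $e$.
\item[(G2)] A vertex that is not an end of $e$ is equal or adjacent to a new
vertex of at most one piece on $e$.
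\end{enumerate}
By Lemma~\ref{le:compact}, it suffices to prove that $\Gamma$ has no $k$-model.
For the rest of this section we assume that it has one.

\subsection{Critical Edges}

An edge $xy$ is \emph{$\delta$-critical} if it crosses a split with the following
property: in all but finitely many pieces on $xy$, every crossing edge incident
to $x$ or $y$ is $\delta$-tight.

Each piece contains such a crossing edge, namely $xu$ or $yu$. Since no length is
a threshold, no edge is $0$-critical. On the other hand, every edge $xy$ is
$(\theta_{2k}-\theta_1)$-critical, as the split with side $\{x\}$ shows.

A \emph{$\delta$-matching} is an infinite matching that crosses a split $(X,Y,f)$
in such a way that the values of $f$ at its ends on one of the two sides are
$\delta$-confined.

\begin{lemma}\label{le:matching}
Every $\delta$-matching contains an infinite induced matching whose edges are
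$\delta$-tight and on whose ends, on both sides, $f$ is $\delta$-confined. If a
$\delta$-matching exists, then for every $K$ some edge is $(\delta/K)$-critical.
\end{lemma}
\pf
Let the edges be $a_ib_i$, where $a_i\in X$ and the values $f(a_i)$ are
$\delta$-confined. Pass to an infinite induced matching in which these values
differ by at most $\delta$. The edge $a_ib_i$ is $\delta$-tight by comparison
with a non-edge $a_jb_i$. Hence the values $f(b_i)=d(a_i,b_i)-f(a_i)$ are
$\delta$-confined.

Choose $i\neq j$ with $|f(a_i)-f(a_j)|\leq\delta/K$ and
$|f(b_i)-f(b_j)|\leq\delta/K$. By (G2), in all but finitely many pieces on
$a_ib_i$ no new vertex is equal or adjacent to $a_j$ or $b_j$. In such a piece, a
crossing edge $a_iz$ is $(\delta/K)$-tight by comparison with $a_jz$, and a
crossing edge $b_iz$ is $(\delta/K)$-tight by comparison with $b_jz$. So $a_ib_i$
is $(\delta/K)$-critical.
\qed\medskip

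\begin{lemma}\label{le:ray}
If the distances from a point $r$ to the vertices of a ray are $\delta$-confined,
then for every $K$ some edge is $(\delta/K)$-critical.
\end{lemma}
\pf
Write $\lambda=\lambda_r$ and $\varepsilon=\delta/(3K)$.
Lemma~\ref{le:nested}(ii) gives infinitely many nested $\delta$-tight edges
$a_ib_i$. Their levels $t_i$ are then $\delta$-confined. Choose three of these
edges for which the values $d(r,a_i)$ differ by at most $\varepsilon$, and so do
the values $d(r,b_i)$ and the levels. Let $t$ be the least of the three levels.
Any two of the six ends have $\lambda\geq t$.

Consider the $(t+\varepsilon,\infty)$-classes. At most one index $j$ has the
property that the other two vertices $a_i$ lie in a common class that avoids
$a_j$. The same holds for the vertices $b_i$. Choose an index $j$ that has
neither property. We show that the split at $a_jb_j$ makes this edge
$3\varepsilon$-critical.

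By (G2), it is enough to consider new vertices $z$ of pieces on $a_jb_j$ that are
not equal or adjacent to the other four ends. If $a_jz$ is a crossing edge, then
$\lambda(z,a_j)\leq t_j\leq t+\varepsilon$, so $z$ and $a_j$ are in different
classes. By the choice of $j$, some $i\neq j$ has
$\lambda(z,a_i)\leq t+\varepsilon$. Since $\lambda(a_i,a_j)\geq t$, (T1) shows
that $\lambda(z,a_i)$ and $\lambda(z,a_j)$ are equal or both at least $t$. So
they differ by at most $\varepsilon$, and $|d(z,a_i)-d(z,a_j)|\leq3\varepsilon$.
As $a_iz$ is a non-edge, $a_jz$ is $3\varepsilon$-tight. If $b_jz$ is a crossing
edge, then $\lambda(z,b_j)=t_j$, and the same argument applies with the $b_i$.
\qed\medskip

\begin{lemma}\label{le:dichotomy}
Suppose that some edge is $\delta$-critical. Then there is a $\delta$-matching,
or some vertex is joined to all vertices of an induced copy of $F$ by
$\delta$-tight edges. In both cases, for every $K$ some edge is
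$(\delta/K)$-critical.
\end{lemma}
\pf
Let $xy$ be $\delta$-critical for the split $(X,Y,f)$, with $x\in X$ and
$y\in Y$. Discard the exceptional pieces on $xy$. By symmetry, we may assume that
the shared vertex $u$ lies in $X$ for infinitely many pieces. If one of them has
$F_y\subseteq X$, then the second alternative holds. Otherwise each of these
connected graphs $F_y$ has an edge $ab$ with $a\in X$ and $b\in Y$. The edge $ya$
is $\delta$-tight, so the values $f(a)=d(y,a)-f(y)$ are $\delta$-confined. These
edges $ab$ form a $\delta$-matching. The last assertion follows from
Lemmas~\ref{le:matching} and~\ref{le:ray}.
\qed

\subsection{A Model of Minimum Rank}

For a $k$-model of $\Gamma$, let $W\subseteq\Lambda$ be the rational span of its
thresholds. For $\delta\geq0$, put
\[ \langle\delta\rangle=\{\alpha\in\Lambda : |\alpha|\leq N\delta
   \mbox{ for some positive integer } N\}. \]
This set is both a subspace and an interval of $\Lambda$. If the model has a
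$\delta$-critical edge, we call $\dim(W\cap\langle\delta\rangle)$ the \emph{rank}
of the model with this $\delta$. Choose a model and a $\delta$ of minimum rank,
and keep them fixed.

Let $D=\langle\delta\rangle$. Let $\mu$ be the largest absolute value of an
element of a fixed basis of $W\cap D$, with $\mu=0$ if the basis is empty. Put
$H=\langle\mu\rangle$. Then
\begin{equation}\label{eq:gap}
\mu\in W\cap D\subseteq H\subseteq D .
\end{equation}

\begin{lemma}\label{le:minimal}
No edge is $\varepsilon$-critical for any $\varepsilon\in H$.
\end{lemma}
\pf
Suppose otherwise. Then $\varepsilon>0$, and so $\mu>0$. By
Lemma~\ref{le:dichotomy}, for every $n$ some edge $e_n$ is $(\mu/n)$-critical.
Discard the exceptional pieces on $e_n$ and apply (G1). We obtain a model of
$\Gamma$, in the same $\Lambda$-tree and with the same thresholds, whose root is
$(\mu/n)$-critical for a split $(X_n,Y_n,f_n)$ with no exceptional pieces.

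Take the ultraproduct of these models. It is a $k$-model of $\Gamma$ over an
ultrapower of $\Lambda$. Under the diagonal embedding of $\Lambda$, it has the
same thresholds and the same space $W$. Put a vertex in $X$ if it lies in $X_n$
for most $n$, and in $Y$ otherwise. Let $f(v)$ and $\delta^*$ be the classes of
the sequences $(f_n(v))$ and $(\mu/n)$. Then $(X,Y,f)$ is a split, and it makes
the root $\delta^*$-critical.

If $\alpha\in W\cap\langle\delta^*\rangle$, then for some $N$ we have
$|\alpha|\leq N\mu/n$ for most $n$. Hence $|\alpha|\leq\mu/2$. So
$W\cap\langle\delta^*\rangle$ is a subspace of $W\cap D$ that does not contain
$\mu$. This contradicts the minimality of the rank.
\qed\medskip

\begin{lemma}\label{le:nomatching}
There is no $\delta$-matching.
\end{lemma}
\pf
Let $M_0$ be the largest difference of two thresholds that lies in $D$. By
(\ref{eq:gap}), $M_0\in H$.

We first show that every $\delta$-matching has an $M_0$-tight edge. Suppose that
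one has none. By Lemma~\ref{le:matching}, it contains an induced matching
$a_1b_1,a_2b_2$, with $a_1,a_2\in X$, such that $|f(b_1)-f(b_2)|\leq\delta$ and
both lengths are within $\delta$ of the same threshold $\theta$ and on the same
side of it. Say that both exceed $\theta+M_0$; the other case is symmetric. Since
\[ d(a_1,b_2)+d(a_2,b_1)=d(a_1,b_1)+d(a_2,b_2), \]
one of the two non-edges on the left has length greater than $\theta+M_0$. That
length is at most $\theta+2\delta$. By the choice of $M_0$, no threshold lies in
$(\theta+M_0,\theta+2\delta]$. But this interval contains the lengths of both an
edge and a non-edge, a contradiction.

Now suppose that a $\delta$-matching $a_ib_i$ exists. By Lemma~\ref{le:matching},
we may assume that $f$ is $\delta$-confined on all its ends. By
Lemma~\ref{le:minimal}, no edge $a_ib_i$ is $M_0$-critical. So infinitely many
pieces on $a_ib_i$ contain a crossing edge at $a_i$ or $b_i$ that is not
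$M_0$-tight. Choose such edges greedily, for infinitely many $i$, so that they
are pairwise disjoint. Infinitely many of them have their end $a_i$ or $b_i$ on
the same side. These form a $\delta$-matching with no $M_0$-tight edge, which we
have just excluded.
\qed\medskip

By Lemmas~\ref{le:dichotomy} and~\ref{le:nomatching}, some vertex $y$ is joined
to all vertices of an induced copy of the Farey graph by $\delta$-tight edges.
From now on $F$ denotes this copy. For any split, the values of $f$ at the
vertices $v$ of $F$ on the side opposite to $y$ are $\delta$-confined, because
$f(v)=d(y,v)-f(y)$. By Lemma~\ref{le:nomatching}, a maximal matching of crossing
edges of $F$ is finite. Therefore
\begin{equation}\label{eq:cover}
\mbox{for every split, the crossing edges of $F$ have a finite vertex cover.}
\end{equation}

The next lemma shows that on a suitable sector all the relevant thresholds can be
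shifted to zero, up to an error in $H$.

\begin{lemma}\label{le:normal}
There are a sector $S$ of $F$, a function $\rho:V(S)\to W$ with finitely many
values, a non-negative $M\in H$, and a partition of $V(S)$ into finite sets,
called \emph{clusters}, with the following properties.
\begin{enumerate}
\item[{\rm (i)}] If $u$ and $v$ are in different clusters, then $\bd(u,v)\in D$.
If they are distinct vertices of one cluster, then $\bd(u,v)$ is less than every
element of $D$.
\item[{\rm (ii)}] Let $u,v$ be in different clusters, let $u',v'$ be in different
clusters, and let $\rho(u)+\rho(v)=\rho(u')+\rho(v')$. If $\bd(u,v)$ and
$\bd(u',v')$ are both above $M$ or both below $-M$, then $uv$ and $u'v'$ are both
edges or both non-edges.
\item[{\rm (iii)}] Every edge $uv$ of $S$ has $\bd(u,v)\leq M$.
\end{enumerate}
\end{lemma}
\pf
(i) Write $\lambda=\lambda_y$. For each vertex $v$ of $F$, choose a threshold
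$c(v)$ within $\delta$ of $d(y,v)$. Let $\Omega\subseteq W$ be the finite set of
elements $(\theta+\theta'-\theta'')/2$, where $\theta,\theta',\theta''$ are
thresholds. Every $\delta$-tight edge of $F$ has its level in $\Omega+D$.

The cosets of $D$ are intervals. So there are up-sets
$\Lambda=U_0\supseteq U_1\supseteq\cdots\supseteq U_s=\emptyset$ such that each
difference $U_q\setminus U_{q+1}$ is either a coset $\omega+D$ with
$\omega\in\Omega$, or disjoint from $\Omega+D$. Take the largest $q$ for which
some sector $S$ lies in a single $U_q$-class. Then $q<s$. Define the clusters to
be the non-empty intersections of $V(S)$ with the $U_{q+1}$-classes. By
(\ref{eq:cover}) and Lemma~\ref{le:strip}(ii), an infinite cluster would contain
a sector, against the choice of $q$. So the clusters are finite.

Any ray in $S$ therefore has infinitely many edges with level outside $U_{q+1}$.
By Lemma~\ref{le:nested}, one of these edges is $\delta$-tight. Its level lies
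both in $U_q\setminus U_{q+1}$ and in $\Omega+D$. Hence
$U_q\setminus U_{q+1}=\omega+D$ for some $\omega\in\Omega$. Put
$\rho(v)=c(v)-\omega$. Then
\[ \bd(u,v)=\bigl(d(y,u)-c(u)\bigr)+\bigl(d(y,v)-c(v)\bigr)
            -2\bigl(\lambda(u,v)-\omega\bigr), \]
which gives (i).

(ii) Consider the finitely many elements $\theta-\rho(u)-\rho(v)$, where $\theta$
is a threshold, that lie in $D$. They belong to $H$ by (\ref{eq:gap}). Let
$M\in H$ bound their absolute values. Under the hypotheses of (ii), no threshold
lies between $d(u,v)$ and $d(u',v')$.

(iii) Properties (i) and (ii) survive when $S$ is replaced by a smaller sector.
Suppose that every sector inside $S$ has an edge with $\bd>M$. Choosing such
edges in pairwise separate blocks of a fan gives an infinite induced matching
$a_ib_i$. By (i), $a_i$ and $b_i$ are in different clusters. Since clusters are
finite, we can select three of these edges so that $\rho(a_i)$ is constant,
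$\rho(b_i)$ is constant, and no cluster meets two of the edges. By (ii), the
non-edges $a_jb_l$ with $j\neq l$ have $\bd(a_j,b_l)\leq M$. This contradicts
Lemma~\ref{le:three}.
\qed

\subsection{Domination along Strips}

Fix $S$, $\rho$, $M$ and the clusters from Lemma~\ref{le:normal}. Write
$\alpha\preceq\beta$ if $\alpha-\beta$ is at most some element of $H$, and write
$\alpha\prec\beta$ if $\beta-\alpha$ exceeds every element of $H$. These are the
weak and strict orders of the ordered group $\Lambda/H$. Every edge $uv$ of $S$
has $\bd(u,v)\preceq0$.

\begin{lemma}\label{le:dominate}
Let $x$ be a vertex of $S$ with a fan whose wing $R$ lies in $S$. Then there are
a vertex $x'$ in $R$, a fan of $x'$ with wing $R'\subseteq R$, and a non-negative
$\varepsilon\in H$ such that $\bd(x,v)\leq\bd(x',v)+\varepsilon$ for every vertex
$v$ of $R'$.
\end{lemma}
\pf
Discard an initial part of the fan so that the rest avoids the cluster of $x$.
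Seen from $x$, an edge $zz'$ of the fan has level
\[ \rho(x)+\tfrac12\bigl(\bd(x,z)+\bd(x,z')-\bd(z,z')\bigr). \]
This lies in $\rho(x)+D$ if $z$ and $z'$ are in different clusters, and above
$\rho(x)+D$ otherwise. The first case occurs infinitely often. By
Lemma~\ref{le:nested}(i), the fan has infinitely many nested edges $e_i$, each
with its ends in different clusters. We may assume that their blocks $B_i=F(e_i)$
are pairwise separate. Let $p_i$ be the top of $e_i$, and write $f_i=f_{p_i}$. In
$B_i$, crossing refers to the split at $e_i$. A crossing edge $ab$ thus has
$\bd(a,b)=f_i(a)+f_i(b)$.

We claim that the ends of a crossing edge are in different clusters. Let
$e_i=zz'$. The pairwise sums of $f_i(x)$, $f_i(z)$ and $f_i(z')$ lie in $D$, so
these three values lie in $D$. For any other vertex $u$ of $S$, (T3) gives some
$v\in\{x,z,z'\}$ outside the cluster of $u$ with $p_i\in[u,v]$. Hence
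$f_i(u)=\bd(u,v)-f_i(v)\in D$. The claim now follows from
Lemma~\ref{le:normal}(i).

Call a vertex $v$ of $B_i$ \emph{covered} if $f_i(x)+f_i(v)\preceq0$, and
\emph{weak} if $f_i(x)\preceq f_i(v)$. If one end of a crossing edge is weak,
then the other end is covered. Call $i$ \emph{bad} if the converse fails in
$B_i$, that is, if $B_i$ has a crossing edge $a_ib_i$ with $b_i$ covered and
$f_i(a_i)\prec f_i(x)$.

Suppose that every index is bad. Choose $i\neq j$ such that
$\rho(a_i)=\rho(a_j)$, $\rho(b_i)=\rho(b_j)$, and no cluster meets both $a_ib_i$
and $a_jb_j$. Name them so that $p_i\in[x,p_j]$. Then
\begin{align*}
\bd(a_i,b_i)&=f_i(a_i)+f_i(b_i)\prec f_i(x)+f_i(b_i)\preceq0,\\
\bd(a_i,b_j)&\leq f_i(a_i)+d(p_i,p_j)+f_j(b_j)\\
 &\prec f_i(x)+d(p_i,p_j)+f_j(b_j)=f_j(x)+f_j(b_j)\preceq0 .
\end{align*}
Both values are below $-M$, so $a_ib_j$ is an edge by Lemma~\ref{le:normal}(ii).
This is impossible, since $B_i$ and $B_j$ are separate.

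So some index $i$ is not bad. Both ends of $e_i$ are covered, because they are
adjacent to $x$ and $p_i$ lies between $x$ and each of them. Hence both are weak.
If one end of a crossing edge of $B_i$ is covered and weak, then the other end is
weak and covered. By induction, every vertex of the strip of $e_i$ is weak.

By (\ref{eq:cover}) and Lemma~\ref{le:strip}, some vertex $x'$ of this strip has
a fan in $B_i$ whose wing $R'$ lies on the side opposite to $x'$. Choose a
non-negative $\varepsilon\in H$ with $f_i(x)\leq f_i(x')+\varepsilon$. Every
vertex $v$ of $R'$ satisfies
\[ \bd(x,v)\leq f_i(x)+f_i(v)\leq f_i(x')+f_i(v)+\varepsilon
   =\bd(x',v)+\varepsilon . \]
This proves the lemma.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{th:planar}.}
Start with a fan in $S$ and apply Lemma~\ref{le:dominate} repeatedly. We get
vertices $x_0,x_1,\ldots$ whose fans have wings
$R_0\supseteq R_1\supseteq\cdots$. The vertices are distinct, because $x_{n+1}$
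lies in $R_n$ and $x_n$ does not. Choose $m<n$ with $\rho(x_m)=\rho(x_n)$. Adding
the inequalities of the lemma gives one non-negative $\varepsilon\in H$ such that
\[ \bd(x_m,v)\leq\bd(x_n,v)+\varepsilon \quad\mbox{for every vertex $v$ of $R_n$.} \]

Clusters are finite and $F$ contains no $K_{2,3}$. So all but finitely many
vertices $z$ of the fan of $x_n$ lie outside the clusters of $x_m$ and $x_n$ and
are not adjacent to $x_m$. If such a $z$ had $\bd(x_n,z)<-M-\varepsilon$, then
also $\bd(x_m,z)<-M$, and $x_mz$ would be an edge by Lemma~\ref{le:normal}(ii).
Together with Lemma~\ref{le:normal}(iii), this shows that
\[ -M-\varepsilon\leq\bd(x_n,z)\leq M \]
for all vertices $z$ of a ray. Since $\rho$ has finitely many values, the
distances from $x_n$ to this ray are $(M+\varepsilon)$-confined. By
Lemma~\ref{le:ray}, some edge is $(M+\varepsilon)$-critical. As
$M+\varepsilon\in H$, this contradicts Lemma~\ref{le:minimal}. Hence $\Gamma$ has
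no $k$-model.
\qed

\section{Series-Parallel and Outerplanar Graphs}\label{sec:sp}

The next theorem shows that the treewidth in Theorem~\ref{th:planar} cannot be
lowered. Its proof uses the standard layering of a $2$-tree into trees, as
in~\cite{DMW}. The labeling by residues modulo $7$ is similar to the oriented
coloring of $2$-trees in~\cite{Sopena}.

\begin{theorem}\label{th:sp}
Every finite graph of treewidth at most two is a $16$-interval PCG.
\end{theorem}
\pf
Let $G$ have $n\geq2$ vertices. It is a spanning subgraph of a $2$-tree $\hat G$,
which is built from one edge by repeatedly adding a vertex adjacent to both ends
of an existing edge.

\emph{Cells.}
We partition the vertices into \emph{cells}, arranged in a rooted tree. The root
cell initially consists of the ends of the first edge. Every other cell has a
\emph{base}, which is an edge of $\hat G$ inside its parent cell. Suppose that
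$z$ is added on the edge $ab$. If $a$ and $b$ are in the same cell, we create a
child cell $\{z\}$ of that cell, with base $ab$. Otherwise one of $a,b$ lies in a
cell $C$ and the other is an end of the base of $C$, and we add $z$ to $C$. By
induction the following hold in $\hat G$. Each cell induces a tree. Each edge
lies inside a cell or joins a cell to an end of its base. Only the first vertex
of a cell is adjacent to both ends of the base.

\emph{Labels.}
Let $A=\{0,1,3\}\subseteq\mathbb{Z}_7$. We choose labels $o(v)\in\{1,\ldots,7\}$
such that
\begin{enumerate}
\item[(a)] two vertices of one cell that are adjacent in $\hat G$ have different
labels; and
\item[(b)] if $z$ is in a cell and $u$ is an end of its base, then $zu\in E(G)$
exactly when $o(z)+o(u)\in A$ modulo $7$.
\end{enumerate}
Each non-zero residue is a difference of two elements of $A$ in exactly one way.
So for distinct labels $\alpha$ and $\beta$, one residue lies in both $A-\alpha$
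and $A-\beta$, two lie only in the first set, two only in the second, and two in
neither. Give the root cell the labels $1$ and $2$. Label the other cells from
the top down, and each cell in the order in which its vertices were added. The
ends of the base have distinct labels. Condition (b) then leaves at least one
choice for the first vertex, and two choices for every later vertex. A later
vertex has just one earlier neighbor in its cell, so (a) can be met.

\emph{The tree.}
For a cell $C$ at depth $j\geq0$, put $\sigma_C=(10n)^{-j-1}$. Take a copy of the
tree $\hat G[C]$. Give weight $\sigma_C$ to its edges that belong to $G$, and
weight $2\sigma_C$ to its other edges. For each $v\in C$, attach a leaf $v$ to
the copy of $v$ by an edge of weight $o(v)-\sigma_C/2$. If a child cell $C'$ has
a base of weight $\ell$, join the midpoint of that base to the copy of the first
vertex of $C'$ by an edge of weight $20-\ell/2$. The distances between leaves are
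as follows.
\begin{itemize}
\item If $u,z\in C$, then $d(u,z)=o(u)+o(z)+\xi$ with $0\leq\xi<1/2$. Here
$\xi=0$ exactly when $uz\in E(G)$.
\item If $u\in C$ and $z$ is in a child cell $C'$, then
$d(u,z)=20+o(u)+o(z)+\xi$, where $\xi=g-\sigma_C/2+\xi'$. Here $g$ is the
distance in the copy of $\hat G[C]$ from $u$ to the nearer end of the base of
$C'$, and $|\xi'|\leq2n\sigma_{C'}=\sigma_C/5$. So $-1/2<\xi<0$ if $u$ is an end
of that base, and $0<\xi<1/2$ otherwise.
\item Any other two leaves are at distance more than $39$.
\end{itemize}
Take the sixteen intervals $[s-\frac12,s]$ with
\[ s\in\{3,4,\ldots,13\}\cup\{23,27,28,30,34\}. \]
By (a), the first eleven select exactly the edges of $G$ inside cells. The
integers from $2$ to $14$ with residue in $A$ are $3,7,8,10,14$. So by (b), the
last five select exactly the edges of $G$ between cells.
\qed\medskip

The number $16$ cannot be replaced by $1$, even for outerplanar graphs. The
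Appendix proves this with the tools of Section~\ref{sec:tools}.

\begin{theorem}\label{th:outer}
Some finite maximal outerplanar graph is not a PCG.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[{\rm (i)}] The parameter $\iota$ is bounded on the graphs of treewidth at
most $t$ if and only if $t\leq2$. It is bounded on the $K_t$-minor-free graphs if
and only if $t\leq4$.
\item[{\rm (ii)}] Every finite planar graph is the union of two $16$-interval
PCGs.
\item[{\rm (iii)}] For every $k$, some union of three PCGs is not a $k$-interval
PCG.
\end{enumerate}
\end{corollary}
\pf
Part (i) follows from Theorems~\ref{th:planar} and~\ref{th:sp}, since the
$K_4$-minor-free graphs are the graphs of treewidth at most two and planar graphs
have no $K_5$ minor. For (ii), the edges of a planar graph can be partitioned
into two graphs of treewidth at most two~\cite{Kedlaya,DOSV}. For (iii), a planar
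graph is the union of three forests, and hence of three PCGs~\cite{CLMS}.
\qed\medskip

Hakim and Bayzid~\cite{HB1} showed by counting that, for large $k$, some union of
$k$ PCGs is not a $k$-interval PCG. Part (iii) replaces these $k$ trees by three.

\section{Concluding Remarks}\label{sec:conclude}

A single weighted tree with a fixed number of distance intervals can represent
all graphs of treewidth two, but not all planar graphs of treewidth three. Our
lower bounds use compactness and give no useful estimate of the size of the
counterexamples. It would be interesting to know how fast $\iota$ can grow on
planar graphs with $n$ vertices, and to find a small outerplanar graph that is
not a PCG. The maximum of $\iota$ on graphs of treewidth two lies between $2$ and
$16$, and we have not determined it. Our construction also needs vertices of
large degree. We do not know whether $\iota$ is bounded on planar graphs of
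bounded degree.

\newpage
\appendix
\centerline{\bf\large Appendix}

\section{Proof of Lemma~\ref{le:compact}}

Enumerate the vertices of $G$, and take a representation of the subgraph induced
by the first $n$ of them. Widen each interval slightly, so that it contains the
same distances as before and its two endpoints are distinct and are not
distances. If necessary, add intervals above all distances until there are
exactly $k$. For $k=1$, rescale so that the interval has length $1$. This gives a
$k$-model over $\mathbb{R}$ for each $n$. Take the ultraproduct of the trees, the
thresholds and the positions of each vertex. Any given pair of vertices satisfies
the two conditions of a model for all large $n$, and so it satisfies them in the
ultraproduct.
\qed

\section{Proof of Lemma~\ref{le:nested}}

Write $\lambda=\lambda_r$. By (T1), if all edges of a path have level at least
$t$, then any two of its vertices have $\lambda\geq t$.

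Suppose first that every tail of $P$ has an edge of minimum level. Select each
edge whose level is at most the levels of all later edges. There are infinitely
many such edges. They are nested, because the tail that starts with a selected
edge has no edge of lower level. If a later edge has its level outside $U$, then
so does the selected edge. This gives (i).

Otherwise some tail has no edge of minimum level. Select each edge of this tail
whose level is lower than the levels of all earlier edges of the tail. Again
there are infinitely many. They are nested, because the part of the tail that
ends with a selected edge has no edge of lower level. Once an edge of the tail
has its level outside $U$, so do all later selected edges. This gives (i).

In both cases, pass to an infinite induced matching $a_ib_i$ among the selected
edges, and let $t_i$ be the levels.

For (ii), pass to an infinite subsequence in which the values $d(r,a_i)$ differ
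by at most $\delta$, and so do the values $d(r,b_i)$. It suffices to show that at
most two of these edges are not $\delta$-tight. Suppose that three are not, and
number them so that $t_1\leq t_2\leq t_3$. Let $i<j$. We have
$\lambda(a_i,b_j)\geq t_i$. Equality would give
$|d(a_i,b_j)-d(a_i,b_i)|\leq\delta$ and make $a_ib_i$ $\delta$-tight. So
$\lambda(a_i,b_j)>t_i$, and in the same way $\lambda(a_j,b_i)>t_i$. Thus every
consecutive pair in the sequence $a_1,b_3,a_2,b_1$ has $\lambda>t_1$. By (T1),
$\lambda(a_1,b_1)>t_1$, a contradiction.
\qed

\section{Proof of Lemma~\ref{le:strip}}

(i) Let $Z$ be a finite vertex cover of the strip $e_0,e_1,\ldots$, and let $c_n$
be the child of $e_n$. For large $n$, neither $c_{n-1}$ nor $c_n$ lies in $Z$.
The end of $e_{n+1}$ other than $c_n$ then lies in $Z$, so it is the end of $e_n$
other than $c_{n-1}$. Hence all late edges of the strip share one vertex $x$.
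They are the spokes of a fan of $x$.

(ii) Let $Z$ be a finite vertex cover of all crossing edges. A connected subgraph
that avoids $Z$ lies on one side. After an initial part of the fan is discarded,
its wing avoids $Z$. The wing then lies on the same side as the fan, which is
opposite to $x$.

Finally, suppose that a side $X$ contains infinitely many vertices of $S$. Each
round adds finitely many vertices, so one of these vertices, $v$, was added later
than all vertices of $Z$. Let $c$ be the child of an edge of $S$ at $v$. The
sector $F(vc)$ lies in $S$, contains $v$ and avoids $Z$. So it lies in $X$.
\qed

\section{Proof of Theorem~\ref{th:outer}}

Every finite subgraph of $F$ is contained in the maximal outerplanar graph built
in finitely many rounds. By Lemma~\ref{le:compact}, it therefore suffices to show
that $F$ has no $1$-model with $\theta_2-\theta_1=1$. Suppose that it has one,
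and put $\rho(v)=\theta_2/2$ for all $v$. The edges are then the pairs with
$-1<\bd<0$. Every non-edge is either \emph{near}, with $\bd<-1$, or \emph{far},
with $\bd>0$. Let $\gamma=1/5$ and $\eta=1/20$. Call an edge \emph{long} if it
has $\bd>-\gamma$.

\begin{lemma}\label{le:long}
Every fan of a vertex $x$ has infinitely many edges $a_ib_i$ that are nested as
seen from $x$, have pairwise separate blocks, and have tops $p_i$ at pairwise
distance at most $\eta$, such that the following holds. For the split at
$a_ib_i$, the strip of $a_ib_i$ consists of long edges and has a finite vertex
cover.
\end{lemma}
\pf
Take nested edges with separate blocks from Lemma~\ref{le:nested}, and write
$f_i=f_{p_i}$. The values
\[ f_i(x)=\tfrac12\bigl(\bd(x,a_i)+\bd(x,b_i)-\bd(a_i,b_i)\bigr) \]
lie between $-1$ and $1/2$. So we may assume that they differ by at most $\eta$.
Then $d(p_i,p_j)=|f_i(x)-f_j(x)|\leq\eta$. Note also that $|f_i(a_i)|<2$.

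Consider the tree formed by an initial part of the $i$th strip that consists of
long edges. If $u,v,u',v'$ is a path in this tree, then $uv'$ is a non-edge, and
\[ \bd(u,v')=\bd(u,v)-\bd(u',v)+\bd(u',v')>-2\gamma . \]
So $uv'$ is far. A path $u,v,u',v',u''$ would give two far pairs with
$\bd(u,v')+\bd(u'',v)=\bd(u,v)+\bd(u'',v')<0$, which is absurd. Hence the tree
has diameter at most three. In particular, if the whole strip consists of long
edges, then two vertices cover it.

Otherwise let $u_iv_i$ be the first edge of the strip that is not long. Its ends
are at most four steps from $a_i$ along the strip. The value $|f_i|$ changes by
less than $1$ along a crossing edge, so $|f_i(u_i)|<6$ and $|f_i(v_i)|<6$.
Suppose that this happens for infinitely many $i$. Choose three such indices for
which the values $f_i(u_i)$ differ by at most $\eta$. For distinct $j,l$ among
them,
\[ \bd(u_j,v_l)\leq f_j(u_j)+\eta+f_l(v_l)\leq\bd(u_l,v_l)+2\eta
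   \leq-\gamma+2\eta<0 . \]
So all these non-edges are near. By Lemma~\ref{le:three}, one of the three edges
has $\bd<-1$, a contradiction. We discard the finitely many remaining indices of
this kind.
\qed\medskip

Apply Lemma~\ref{le:long} to any fan. By Lemma~\ref{le:strip}(i), some vertex $x$
has a fan all of whose spokes are long. Apply Lemma~\ref{le:long} again, to this
fan. Write $\lambda=\lambda_x$, $t_i=\lambda(a_i,b_i)$ and $f_i=f_{p_i}$. Let
$c_i$ be the child of $a_ib_i$, and rename the ends so that $c_ia_i$ is the
second edge of the strip. The edges $xa_i$, $xb_i$, $a_ib_i$ and $c_ia_i$ are all
long, and $p_i$ lies between the ends of each of them. The pair $xc_i$ is a
non-edge. Choose $i\neq j$ such that $xc_i$ and $xc_j$ are both near or both far.

\emph{Case 1: both are near.}
We may assume that $\bd(x,a_j)\leq\bd(x,a_i)$. We have
\[ 2\bigl(\lambda(c_i,a_i)-t_i\bigr)
   =\bd(x,c_i)-\bd(x,b_i)-\bd(c_i,a_i)+\bd(a_i,b_i)<-1+2\gamma<-2\eta . \]
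Since the edges are nested, $\lambda(a_i,a_j)\geq t_i-\eta>\lambda(c_i,a_i)$. By
(T1), $\lambda(c_i,a_j)=\lambda(c_i,a_i)$. Therefore
\[ \bd(c_i,a_j)=\bd(c_i,a_i)+\bd(x,a_j)-\bd(x,a_i)\in(-2\gamma,0). \]
So $c_ia_j$ is an edge between separate blocks, a contradiction.

\emph{Case 2: both are far.}
We may assume that $p_i\in[x,p_j]$. From
\[ f_i(a_i)+f_i(c_i)=\bd(a_i,c_i)<0<\bd(x,c_i)\leq f_i(x)+f_i(c_i) \]
we get $f_i(a_i)<f_i(x)$. By (T3), some $v\in\{a_j,b_j\}$ has $p_j\in[a_i,v]$.
Then
\[ \bd(a_i,v)\leq f_i(a_i)+d(p_i,p_j)+f_j(v)<f_j(x)+f_j(v)=\bd(x,v)<0 . \]
On the other hand, $f_j(a_i)\geq f_i(a_i)-\eta$ and
$f_j(x)\leq f_i(x)+\eta<-f_i(b_i)+\eta$. Hence
\[ \bd(a_i,v)=f_j(a_i)+\bd(x,v)-f_j(x)
   >\bd(a_i,b_i)+\bd(x,v)-2\eta>-2\gamma-2\eta>-1 . \]
So $a_iv$ is an edge between separate blocks, again a contradiction.
\qed

\end{document}
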